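# Every Dominated Markovian Nonlinear Expectation Solves a Martingale Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Pan and Peng constructed a nonlinear expectation from a sufficiently regular operator $\widetilde G$ dominated by a sublinear $G$. We prove the converse. If $G$ is nondegenerate, then every time-consistent Markovian nonlinear expectation dominated by the $G$-expectation has an infinitesimal generator at almost every point. It solves the martingale problem for this generator and for no other. No convexity, translation invariance or differentiability is assumed. Every Borel operator dominated by $G$ and vanishing at the origin occurs, so the class of generators is determined exactly. This is a fully nonlinear counterpart of the representation theorem of Coquet, Hu, Mémin and Peng.

We also obtain a homogenization compactness theorem for arbitrary sequences of fully nonlinear uniformly elliptic equations. For nonconvex operators that are merely continuous in the state, we show that the martingale problem is well posed for all but countably many values of a perturbation parameter. The main tool is a rising sun inequality for nonlinear semigroups.

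*MSC2020 subject classification*: 60G65, 60J35, 47H20, 35K55, 35B27.

## 1 Introduction

### 1.1 Background

Let $\Omega=C([0,\infty);\mathbb R^d)$, with canonical process $X$. Let $\mathcal H$ be a linear space of random variables on $\Omega$, and let $\mathcal H_t$ consist of those known at time $t$. A *time-consistent nonlinear expectation* is a family of maps $\widetilde{\mathcal E}_t:\mathcal H\to\mathcal H_t$ with the following properties.

(N1) Monotonicity: $\widetilde{\mathcal E}_t[\xi]\le\widetilde{\mathcal E}_t[\eta]$ if $\xi\le\eta$.

(N2) Translation: $\widetilde{\mathcal E}_t[0]=0$, and $\widetilde{\mathcal E}_t[\xi+\eta]=\xi+\widetilde{\mathcal E}_t[\eta]$ for $\xi\in\mathcal H_t$.

(N3) Tower property: $\widetilde{\mathcal E}_s\circ\widetilde{\mathcal E}_t=\widetilde{\mathcal E}_s$ for $s\le t$.

It is *dominated* by a sublinear expectation $\mathcal E$ if in addition

(N4) Domination: $\widetilde{\mathcal E}_t[\xi]-\widetilde{\mathcal E}_t[\eta]\le\mathcal E_t[\xi-\eta]$.

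These axioms describe a dynamic risk measure or pricing rule, and they mention no differential equation. A basic question is whether they force one.

When only the drift is uncertain, they do. Coquet, Hu, Mémin and Peng [CHMP02] proved that, on a Brownian filtration, an expectation dominated by the $g$-expectation with $g(z)=\mu|z|$ is generated by a backward SDE with a unique driver. Their proof uses the Wiener measure and Itô's representation theorem.

When the volatility is uncertain, the dominating object is Peng's $G$-expectation, a supremum over mutually singular measures [P10, DHP11]. In the notes to Chapter IV of [P10], Peng recalls the theory of $g$-martingales, including [CHMP02], and conjectures that all of it has a counterpart for $G$-martingales. We supply the counterpart of the representation theorem.

### 1.2 The converse of the martingale problem

**Problem formulation.** Following Stroock and Varadhan [SV69], Guo, Pan and Peng [GPP12] start from an operator $\widetilde G$. They look for a nonlinear expectation under which
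$$
\varphi(X_t)-\int_0^t\widetilde G\big(X_s,D\varphi(X_s),D^2\varphi(X_s)\big)\,ds \tag{1}
$$
is a martingale for all $\varphi\in C_0^\infty(\mathbb R^d)$. They single out the choice of admissible operators as the main difficulty. They propose a class $\mathfrak D$ of continuous, positively homogeneous operators dominated by a sublinear $G$, and solve the problem when the associated PDE is well posed.

We start from the expectation and ask two questions. Does a Markovian $\widetilde{\mathcal E}$ satisfying (N1)–(N4) solve any martingale problem? Which operators arise?

**The exact class for $\widetilde G$.** For nondegenerate $G$ we answer both. Theorem 4, the main result, shows that every such expectation solves the martingale problem for an almost everywhere unique Borel operator dominated by $G$. Theorem 11 shows that all these operators occur. Thus the domination condition of [GPP12] is the right one, while continuity in $x$ and homogeneity have to be dropped. Examples 1 and 2 show that neither nondegeneracy nor the Markov property can be omitted.

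The difficulty is the existence of the generator. Domination bounds the quotients $h^{-1}(\widetilde{\mathcal E}^x[\varphi(X_h)]-\varphi(x))$, so they have weak limits, but weak limits do not pass through a nonlinear expectation. One must rule out oscillations that persist at all scales. General semigroup theory does not do this, since nonlinear contraction semigroups on spaces of continuous functions need not be differentiable [CL71].

**Limits and uniqueness.** The dominated Markovian expectations form a compact set. Hence any sequence of regular uniformly elliptic operators with common structure constants has a subsequence with an effective operator, without periodicity, stationarity or convexity (Theorem 10).

The generator does not always determine the expectation, even in the linear case [N97]. For nonconvex operators, the uniqueness theorems of [IL90, K14] require a Hölder exponent in $x$ close to $1/2$ or larger. Theorem 12 requires only continuity, at the price of a countable set of exceptional parameters.

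**This work vs. related work.** For linear Markov processes, the existence of a measurable generator is classical [Mo70, CJPS80]. For monotone nonlinear semigroups, Alvarez, Guichard, Lions and Morel [AGLM93] and Biton [B01] derive a PDE under hypotheses, such as translation invariance, that make the generator continuous. Convex semigroups are studied through generalized generators in [BDKN25]. The min–max formulas of [GS19] start from a given operator, and the nonlinear semimartingales of [CN22] start from given characteristics.

Viscosity solutions for measurable operators are constructed in [CKLS99], and control representations for measurable Bellman equations in [CPP26]. Theorem 11 is a version of these existence results for time-consistent dominated families. Theorem 10 extends to fully nonlinear equations the compactness theorems of Spagnolo [S68] for divergence form and of Krylov [K85] for linear nondivergence form.

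The key Lemma 6 is modelled on Riesz's rising sun lemma and Hopf's maximal ergodic lemma. The idea of detecting an effective nonlinear operator through the size of the contact set of an obstacle problem is due to Caffarelli, Souganidis and Wang [CSW05], in stationary ergodic media. Here no equation is given in advance, and Lebesgue's density theorem takes the place of the ergodic theorem.

**Outline of the paper.** Sections 2.1–2.3 introduce the operators, the semigroups and the expectations. Section 2.4 proves the representation theorem. Section 3 treats compactness, existence and uniqueness. The Appendix proves two auxiliary lemmas.

## 2 Martingale problems

### 2.1 $G$ and $\widetilde G$

Write $z=(p,A)\in\mathbb R^d\times\mathbb S^d$ and $|z|=|p|+|A|$, with the Frobenius norm on matrices. A function $\varphi$ is *twice differentiable at $x$* if it has a second order Taylor expansion there. We then write $J\varphi(x)=(D\varphi(x),D^2\varphi(x))$. The norm of $C_b=C_b(\mathbb R^d)$ is $\|\cdot\|$, and "a.e." refers to Lebesgue measure.

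Fix $\lambda>0$ and a nonempty compact convex set $\Gamma\subset\mathbb R^d\times\mathbb S^d$ such that $a\ge\lambda I$ for all $(b,a)\in\Gamma$. Put
$$
G(z)=\max_{\gamma\in\Gamma}\gamma\cdot z,\qquad (b,a)\cdot(p,A)=\langle b,p\rangle+\tfrac12\operatorname{tr}[aA].
$$

**Definition 1 (Class $\mathfrak D_G$).** A Borel function $\widetilde G(x,z)$ belongs to $\mathfrak D_G$ if $\widetilde G(\cdot,0)$ is bounded and
$$
\widetilde G(x,z)-\widetilde G(x,z')\le G(z-z')\quad\text{for all }x,z,z'. \tag{DOM}
$$
It is *normalized* if $\widetilde G(\cdot,0)=0$.

Let $\mathcal P_x$ be the set of laws on $\Omega$ under which $X$ is an Itô process from $x$ whose drift and covariance rate satisfy $(b_t,a_t)\in\Gamma$. The $G$-expectation and its semigroup are
$$
\mathcal E^x[\xi]=\sup_{P\in\mathcal P_x}E^P[\xi],\qquad S_t\varphi(x)=\mathcal E^x[\varphi(X_t)].
$$
We need the following standard facts. They are proved in the Appendix.

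**Lemma 1.**

- **(E1)** *$S$ is a semigroup on $C_b$. On bounded continuous cylinder functions, $\mathcal E^x$ is given by the backward recursion (5) below, with $T=S$.*
- **(E2)** *Uniformly for bounded $x$ and $s$, we have $\mathcal E^x[\mathbf 1_{\{|X_s|>R\}}]\to0$ as $R\to\infty$, and $\mathcal E^x[|X_{s+h}-X_s|\wedge1]\to0$ as $h\downarrow0$.*
- **(E3)** *If $f_n$ are uniformly bounded Borel functions and $f_n\to0$ a.e., then $\mathcal E^x[\int_0^t|f_n(X_s)|ds]\to0$, locally uniformly in $x$. In particular, $X$ spends no time in null sets.*
- **(E4)** *If $f$ is bounded and Borel, then for a.e. $x$,*
$$
\lim_{h\downarrow0}\frac1h\,\mathcal E^x\Big[\int_0^h|f(X_s)-f(x)|\,ds\Big]=0.
$$
- **(E5)** *If $\varphi\in C_b$ is twice differentiable at $x$, then $h^{-1}(S_h\varphi-\varphi)(x)\to G(J\varphi(x))$. If $\varphi\in C_b^2$, then $\|S_h\varphi-\varphi\|\le Ch\sup|J\varphi|$.*

Property (E2) has two consequences that we use repeatedly. If $\varphi_n\to0$ boundedly and locally uniformly, then $S_t|\varphi_n|(x)\to0$ locally uniformly in $(t,x)$. If $f\in C_b$, then the Riemann sums of $\int_s^tf(X_r)dr$ converge in the norm $\mathcal E^x[|\cdot|]$, locally uniformly in $x$.

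### 2.2 Semigroups dominated by $G$

**Definition 2.** A *dominated semigroup* is a family of maps $T_t:C_b\to C_b$, $t\ge0$, such that $T_0=\mathrm{Id}$, $T_{t+s}=T_tT_s$, $\|T_t0\|\le Kt$ for some $K$, and
$$
T_t\varphi-T_t\psi\le S_t(\varphi-\psi)\quad\text{for all }\varphi,\psi\in C_b. \tag{2}
$$
It is *normalized* if $T_t0=0$.

By (2), $T_t$ is monotone, commutes with the addition of constants, and satisfies
$$
|T_t\varphi-T_t\psi|\le S_t|\varphi-\psi|\le\|\varphi-\psi\|. \tag{3}
$$
Let $\mathcal F(T)$ be the set of $\varphi\in C_b$ for which
$$
[\varphi]:=\sup_{h>0}h^{-1}\|T_h\varphi-\varphi\|<\infty .
$$
Comparing $T_h\varphi$ with $T_h0$ in (2) and using (E5), we get $C_b^2\subset\mathcal F(T)$, with $[\varphi]\le K+C\sup|J\varphi|$. By (3),
$$
\|T_{t+h}\varphi-T_t\varphi\|\le h[\varphi],\qquad [T_t\varphi]\le[\varphi]. \tag{4}
$$
Approximation and (3) then show that $T_t\varphi(x)$ is jointly continuous in $(t,x)$ for every $\varphi\in C_b$. Hence
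$$
\overline L\varphi=\limsup_{h\downarrow0}\frac{T_h\varphi-\varphi}h,\qquad
\underline L\varphi=\liminf_{h\downarrow0}\frac{T_h\varphi-\varphi}h
$$
are Borel functions.

**Lemma 2.** *(a) Let $w$ be continuous in an open set $O$ and satisfy, in the viscosity sense,*
$$
G(Jw)\ge-M,\qquad -G(-Jw)\le M .
$$
*Then $w$ is twice differentiable a.e. If $B_2(x)\subset O$, then $\|w\|_{C^\alpha(B_1(x))}\le C(\sup_O|w|+M)$, where $C$ and $\alpha>0$ depend only on $G$.*

*(b) Every $w\in\mathcal F(T)$ satisfies these inequalities in $\mathbb R^d$, with $M=[w]+K$.*

**Proof.** The inequalities in (a) imply Pucci's extremal inequalities with a bounded first order term. So (a) consists of the Krylov–Safonov estimate for viscosity solutions [T88] and the differentiability theorem of [CCKS96, Section 3].

For (b), inequality (2) gives $S_h(\pm w)\ge\pm(T_hw-T_h0)\ge\pm w-Mh$. If $\psi\in C_b^2$ lies above $\pm w$ and touches it at $x$, then $S_h\psi(x)\ge\psi(x)-Mh$. By (E5), $G(J\psi(x))\ge-M$. ∎

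### 2.3 Nonlinear expectations $\widetilde{\mathcal E}$ and $\mathcal E$

#### 2.3.1 Construction from the semigroup

Let $T$ be a normalized dominated semigroup. We use the construction of [P05, GPP12]. Take $0=t_0<\dots<t_N$ and $\xi=\varphi_N(X_{t_0},\dots,X_{t_N})$, with $\varphi_N$ bounded and continuous. Define
$$
\varphi_j(x_0,\dots,x_j)=T_{t_{j+1}-t_j}\big[\varphi_{j+1}(x_0,\dots,x_j,\cdot)\big](x_j). \tag{5}
$$
These functions are bounded and continuous, by (3) and (E2). Set
$$
\widetilde{\mathcal E}_{t_j}[\xi]=\varphi_j(X_{t_0},\dots,X_{t_j}),\qquad \widetilde{\mathcal E}^x[\xi]=\varphi_0(x).
$$
Inserting further times does not change the result, because $T$ is a semigroup that preserves constants. Properties (N1)–(N4) follow by backward induction.

Fix a starting point $x$. Let $\mathcal H_t$ be the completion, in the norm $\mathcal E^x[|\cdot|]$, of the cylinder functions with $t_N\le t$. Then $\mathcal H=\bigcup_t\mathcal H_t$ is the usual space $L^1_{\mathcal E}$. By (N4), each $\widetilde{\mathcal E}_t$ is a contraction in this norm. It therefore extends to $\mathcal H$, and (N1)–(N4) persist.

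We call $\widetilde{\mathcal E}$ a *dominated Markovian expectation*.

**Remark 1.** This agrees with the axiomatic notion. Suppose that (N1)–(N4) hold for each starting point, and that $\widetilde{\mathcal E}_s[\varphi(X_{s+t})]=T_t\varphi(X_s)$ for some maps $T_t:C_b\to C_b$. Then $T$ is a normalized dominated semigroup. Let $\varphi$ be bounded and Lipschitz, and let $Y$ be a vector of values of $X$ up to time $s$. By (N4),
$$
\big|\widetilde{\mathcal E}_s[\varphi(Y,X_{s+t})]-T_t[\varphi(y,\cdot)](X_s)\big|\le C|Y-y|
$$
for every rational $y$. This forces (5).

#### 2.3.2 Running costs

**Lemma 3.** *Let $f$ be bounded and Borel. Then $\int_s^tf(X_r)dr\in\mathcal H_t$, and*
$$
T^f_t\varphi(x):=\widetilde{\mathcal E}^x\Big[\varphi(X_t)-\int_0^tf(X_r)\,dr\Big]
$$
*is a dominated semigroup. Moreover,*
$$
\widetilde{\mathcal E}_s\Big[\varphi(X_{s+t})-\int_s^{s+t}f(X_r)\,dr\Big]=T_t^f\varphi(X_s), \tag{6}
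$$
$$
\big|T_h^f\varphi(x)-T_h\varphi(x)+hf(x)\big|\le\mathcal E^x\Big[\int_0^h|f(X_r)-f(x)|\,dr\Big]. \tag{7}
$$

**Proof.** Choose continuous $f_n\to f$ boundedly and a.e. By (E2) and (E3), sufficiently fine Riemann sums $\xi_n$ of $\int_0^tf_n(X_r)dr$ converge to $\int_0^tf(X_r)dr$. Likewise their time shifts $\xi_n^s$ converge to $\int_s^{s+t}f(X_r)dr$. Both limits hold in the norm $\mathcal E^x[|\cdot|]$, locally uniformly in $x$. This proves the first assertion.

The continuous functions $v_n(x)=\widetilde{\mathcal E}^x[\varphi(X_t)-\xi_n]$ thus converge to $T^f_t\varphi$ boundedly and locally uniformly. By (5), $\widetilde{\mathcal E}_s[\varphi(X_{s+t})-\xi_n^s]=v_n(X_s)$, and (6) follows in the limit. The semigroup property follows from (6), (N2) and (N3). Finally, (N4) gives (2) for $T^f$, the bound $\|T_t^f0\|\le t\sup|f|$, and (7). ∎

### 2.4 The martingale problem and the representation theorem

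**Definition 3.** A dominated Markovian expectation *solves the martingale problem for $\widetilde G\in\mathfrak D_G$* if, for every starting point and every $\varphi\in C_0^\infty$, the process $M$ defined by (1) satisfies $\widetilde{\mathcal E}_s[M_t]=M_s$ for $s\le t$.

**Theorem 4 (Representation).** *Let $T$ be a dominated semigroup. There are $\widetilde G\in\mathfrak D_G$ and a null set $\mathcal N\subset\mathbb R^d$ with the following properties.*

*(i) If $x\notin\mathcal N$ and $\varphi\in C_b$ is twice differentiable at $x$, then*
$$
\lim_{h\downarrow0}\frac{T_h\varphi(x)-\varphi(x)}h=\widetilde G\big(x,D\varphi(x),D^2\varphi(x)\big).
$$

*(ii) Let $\varphi\in\mathcal F(T)$, for instance $\varphi\in C_b^2$, and let $u(t,x)=T_t\varphi(x)$. For every $t\ge0$, the function $u(t,\cdot)$ is twice differentiable a.e., and the right time derivative satisfies*
$$
\partial_t^+u=\widetilde G(x,Du,D^2u)\quad\text{for a.e. }x .
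$$

*(iii) If $T$ is normalized, then so is $\widetilde G$, and $\widetilde{\mathcal E}$ solves the martingale problem for $\widetilde G$. If it also solves the problem for $\widetilde G'\in\mathfrak D_G$, then $\widetilde G'(x,\cdot)=\widetilde G(x,\cdot)$ for a.e. $x$.*

We call $\widetilde G$ the *generator* of $T$. The theorem will follow from the next proposition, which uses neither (E5) nor the continuity of paths.

**Proposition 5.** *Let $\mathcal E^x$, $x\in\mathbb R^d$, be the upper expectations of any sets of laws of càdlàg processes started at $x$ that satisfy (E1)–(E4). Let $T$ be a semigroup dominated by the corresponding $S$, and let $\varphi\in\mathcal F(T)$. Then $\overline L\varphi=\underline L\varphi$ a.e.*

*If $T$ is normalized and $f$ is bounded and Borel, then $\varphi(X_t)-\int_0^tf(X_s)ds$ is an $\widetilde{\mathcal E}$-martingale for every starting point if and only if $f=\overline L\varphi$ a.e.*

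The proof takes three steps.

**Step 1. A rising sun inequality.** The point of the next lemma is that (8) contains the *upper* derivative. Slow growth over one time interval produces many points at which growth is slow at all small scales.

**Lemma 6.** *Let $T$ be a dominated semigroup and $\varphi\in\mathcal F(T)$. For $c\in\mathbb R$, put $M=[\varphi]+|c|$. Then, for all $t>0$ and all $x$,*
$$
\varphi(x)+ct-T_t\varphi(x)\le M\,\mathcal E^x\Big[\int_0^t\mathbf 1_{\{\overline L\varphi\le c\}}(X_s)\,ds\Big], \tag{8}
$$
$$
T_t\varphi(x)-\varphi(x)-ct\le M\,\mathcal E^x\Big[\int_0^t\mathbf 1_{\{\underline L\varphi\ge c\}}(X_s)\,ds\Big]. \tag{9}
$$

**Proof.** The maps $\psi\mapsto T_t\psi-ct$ form a dominated semigroup, so we may assume $c=0$. The maps $\psi\mapsto-T_t(-\psi)$ also form one, and (8) for this semigroup and the function $-\varphi$ is (9). It remains to prove (8) with $c=0$.

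Let $h=t/n$, and define the discrete Snell envelope
$$
u_0=\varphi,\qquad u_k=\max\{\varphi,\,T_hu_{k-1}\},\qquad 1\le k\le n .
$$
Monotonicity and induction give
$$
u_k\ge T_{jh}\varphi\quad\text{for }0\le j\le k. \tag{10}
$$
Since $u_{k-1}\ge\varphi$, the functions $\delta_k=u_k-T_hu_{k-1}\in C_b$ satisfy
$$
0\le\delta_k=(\varphi-T_hu_{k-1})^+\le(\varphi-T_h\varphi)^+\le Mh. \tag{11}
$$
Put $w_k=u_k-T_{kh}\varphi$. Then $w_0=0$, and by (2),
$$
w_k=\delta_k+T_hu_{k-1}-T_hT_{(k-1)h}\varphi\le\delta_k+S_hw_{k-1}.
$$
Iterating this inequality and using (E1), we obtain
$$
\varphi(x)-T_t\varphi(x)\le w_n(x)\le\mathcal E^x\Big[\sum_{j=0}^{n-1}\delta_{n-j}(X_{jh})\Big]. \tag{12}
$$

We now locate the set where $\delta_k>0$. For $\eta,\varepsilon>0$, define the nonnegative continuous functions
$$
m(y)=\max_{0\le r\le\eta}\big(T_r\varphi(y)-\varphi(y)\big),\qquad
\chi_\varepsilon=\min\{1,(2-m/\varepsilon)^+\}.
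$$
Suppose that $kh\ge\eta$ and $\delta_k(y)>0$. Then $u_k(y)=\varphi(y)$, so (10) gives $T_{jh}\varphi(y)\le\varphi(y)$ for all $j\le k$. By (4), $m(y)\le Mh$.

Take $n$ so large that $Mh\le\varepsilon$. Then $\delta_k\le Mh\chi_\varepsilon$ whenever $kh\ge\eta$. By (11), the other indices contribute at most $M\eta$ to (12). Hence
$$
\varphi(x)-T_t\varphi(x)\le M\eta+M\,\mathcal E^x\Big[h\sum_{j=0}^{n-1}\chi_\varepsilon(X_{jh})\Big].
$$
As $n\to\infty$, the Riemann sum converges to $\int_0^t\chi_\varepsilon(X_s)ds$. As $\varepsilon\downarrow0$, we have $\chi_\varepsilon\to\mathbf 1_{\{m=0\}}$ pointwise. By (E3),
$$
\varphi(x)-T_t\varphi(x)\le M\eta+M\,\mathcal E^x\Big[\int_0^t\mathbf 1_{\{m=0\}}(X_s)\,ds\Big].
$$
Finally, $\{m=0\}\subset\{\overline L\varphi\le0\}$, and $\eta$ is arbitrary. ∎

**Step 2. Existence of the derivative.** For rational $c$, let $E_c=\{\overline L\varphi\le c\}$. Apply (E4) to $\mathbf 1_{E_c}$. For a.e. $x\notin E_c$, the right side of (8) is $o(t)$ as $t\downarrow0$, and therefore $\underline L\varphi(x)\ge c$.

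Thus the set $\{\underline L\varphi<c<\overline L\varphi\}$ is null. Taking the union over rational $c$ gives $\underline L\varphi=\overline L\varphi$ a.e.

**Step 3. The martingale property.** The proof of Lemma 3 used only (E1)–(E3), so the lemma applies here. By (6) and (N2), the martingale property for all starting points is equivalent to
$$
T^f_t\varphi=\varphi\quad\text{for all }t\ge0. \tag{13}
$$
By (7), $\varphi\in\mathcal F(T^f)$. By (7), (E4) and Step 2,
$$
\lim_{h\downarrow0}\frac{T_h^f\varphi-\varphi}h=\overline L\varphi-f\quad\text{a.e.} \tag{14}
$$
So (13) implies $f=\overline L\varphi$ a.e.

Conversely, suppose $f=\overline L\varphi$ a.e. Apply Lemma 6 to $T^f$, with $c=-\varepsilon$ in (8) and $c=\varepsilon$ in (9). By (14), the sets on the right sides are null, so the right sides vanish by (E3). Hence $|T_t^f\varphi-\varphi|\le\varepsilon t$ for every $\varepsilon>0$, which is (13). This proves Proposition 5. ∎

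**Proof of Theorem 4.** Fix $\zeta\in C_0^\infty$ equal to $1$ near $0$. For $z=(p,A)$, put
$$
q_{x,z}(y)=\zeta(y-x)\Big(\langle p,y-x\rangle+\tfrac12\langle A(y-x),y-x\rangle\Big),
$$
and define
$$
\widetilde G(x,z)=\overline Lq_{x,z}(x),\qquad \widetilde G_-(x,z)=\underline Lq_{x,z}(x). \tag{15}
$$
These functions are finite, and they are bounded by $K$ at $z=0$. They are Borel, because $T_hq_{x,z}(x)$ is continuous in $(h,x,z)$.

Let $\varphi,\psi\in C_b$ be twice differentiable at $x$. By (2) and (E5),
$$
\frac{T_h\varphi-\varphi}h(x)\le\frac{T_h\psi-\psi}h(x)+G\big(J\varphi(x)-J\psi(x)\big)+o(1).
$$
It follows that both functions in (15) satisfy (DOM). It also follows that, for every such $\varphi$,
$$
\overline L\varphi(x)=\widetilde G(x,J\varphi(x)),\qquad
\underline L\varphi(x)=\widetilde G_-(x,J\varphi(x)). \tag{16}
$$

Let $\mathcal Q$ be the countable family of functions $\zeta(\cdot/k)\,q$, where $k\in\mathbb N$ and $q$ is a quadratic polynomial with rational coefficients. At each $x$, the set $\{J\varphi(x):\varphi\in\mathcal Q\}$ is dense. By Proposition 5, there is one null set $\mathcal N$ off which $\overline L\varphi=\underline L\varphi$ for all $\varphi\in\mathcal Q$. Since (DOM) makes both functions in (15) Lipschitz in $z$, they coincide for all $x\notin\mathcal N$ and all $z$. Together with (16), this proves (i).

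For (ii), (4) gives $u(t,\cdot)\in\mathcal F(T)$. By Lemma 2 this function is twice differentiable a.e., and we apply (i) to it.

For (iii), normalization is clear from (15). The martingale property follows from Proposition 5 and (16). If $\widetilde G'$ also works, Proposition 5 gives $\widetilde G'(\cdot,J\varphi)=\widetilde G(\cdot,J\varphi)$ a.e. for each $\varphi\in\mathcal Q$. Density finishes the proof. ∎

The Isaacs operators that appear in [GPP12] as examples turn out to be the general homogeneous case, once measurable control sets are allowed.

**Corollary 7.** *If all $T_t$ are convex, positively homogeneous or linear, then $\widetilde G(x,\cdot)$ has the same property for $x\notin\mathcal N$. In the positively homogeneous case,*
$$
\widetilde G(x,z)=\min_w\ \max_{\gamma\in\Gamma(x,w)}\gamma\cdot z,\qquad
\Gamma(x,w)=\{\gamma\in\Gamma:\gamma\cdot w\le\widetilde G(x,w)\}.
$$

**Proof.** The first assertion follows from Theorem 4(i), since $q_{x,z}$ is linear in $z$. The set $\Gamma(x,w)$ is nonempty because $\widetilde G(x,w)\ge-G(-w)$. By the minimax theorem, homogeneity and (DOM),
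$$
\max_{\gamma\in\Gamma(x,w)}\gamma\cdot z=\inf_{s\ge0}\big\{G(z-sw)+\widetilde G(x,sw)\big\}\ge\widetilde G(x,z).
$$
Equality holds at $w=z$. ∎

**Remark 2 (Jumps and time dependence).** Proposition 5 applies to nonlinear Lévy processes [NN17] whose triplets satisfy $a\ge\lambda I$ and $|b|+|a|+\int|y|^2\nu(dy)\le C$; see Section 4.1. It also applies to the space-time process, which covers time-inhomogeneous expectations. In that case (E3) and (E4) follow from the parabolic Krylov estimate [K80, Chapter 2] and Lebesgue's theorem for parabolic cylinders.

The next two examples use the function $g(t)=\frac34t+\frac18t\sin\log|t|$, with $g(0)=0$. It satisfies $\frac12\le g'\le1$ away from $0$, and $g(t)/t$ has no limit as $t\downarrow0$. Let $\Phi_t(y)=g(g^{-1}(y)+t)$ be the associated flow.

**Example 1 (Nondegeneracy is needed).** Let $d=1$ and $G(p,A)=|p|$. Then $T_t\varphi=\varphi\circ\Phi_t$ is a normalized dominated semigroup. For the starting point $0$, the space $\mathcal H_1$ consists of the continuous functionals on the set of $1$-Lipschitz paths.

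Suppose $f$ is bounded and $\int_0^1f(X_s)ds\in\mathcal H_1$. Considering paths that run to a nearby point and stop there, we see that $f$ is continuous at $0$. Now take a test function equal to $y$ near $0$. The martingale property would give $g(t)=\int_0^tf(g(s))ds$ for small $t$, and so $g(t)/t\to f(0)$. Hence this expectation solves no martingale problem in $\mathcal H$.

**Example 2 (The Markov property is needed).** Let $d=1$, $\Gamma=\{0\}\times[1,2]$ and $Q_t=\langle X\rangle_t-t\in\mathcal H_t$. Define $\widetilde{\mathcal E}_s$ by continuing the path after time $s$ with a Gaussian martingale whose variance after time $h$ is $h+\Phi_h(Q_s)-Q_s$. The flow property gives (N3), and the other axioms are immediate.

Under Wiener measure, which belongs to $\mathcal P_0$, we have $Q\equiv0$. So for every $s$,
$$
h^{-1}\widetilde{\mathcal E}_s\big[(X_{s+h}-X_s)^2\big]=1+g(h)/h ,
$$
and the infinitesimal variance exists at no time.

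Allowing arbitrary measurable path-dependent generators does not repair this. With $a_t$ the left derivative of $\langle X\rangle$, the single operator $\frac12a_t(\omega)A$ turns (1) into a stochastic integral. That is a martingale under every dominated expectation, so the operator carries no information.

## 3 Limits of nonlinear diffusions

### 3.1 Compactness and effective operators

**Definition 4.** An operator $F\in\mathfrak D_G$ is *regular* if, for every $R$,
$$
|F(x,z)-F(y,z)|\le C_R|x-y|(1+|z|)\quad\text{for }x,y\in B_R\text{ and all }z .
$$

**Lemma 8.** *Let $F$ be regular. The comparison principle holds for viscosity solutions of $\partial_tu=F(x,Ju)$, both on bounded cylinders and for bounded functions on $[0,t]\times\mathbb R^d$. The solution operators $U^F_t$ form a dominated semigroup with $K=\|F(\cdot,0)\|$.*

This is standard, and a proof is in the Appendix. We write $T^n\to T$ if $T^n_t\varphi(x)\to T_t\varphi(x)$ locally uniformly in $(t,x)$, for every $\varphi\in C_b$.

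**Proposition 9.** *Any sequence of dominated semigroups with a common $K$ has a subsequence converging to a dominated semigroup.*

**Proof.** For $\varphi\in C_b^2$, the functions $T^n_t\varphi(x)$ are locally bounded and equicontinuous, by (4) and Lemma 2. Choose a countable subset of $C_0^\infty$ that approximates every element of $C_b$ boundedly and locally uniformly. A diagonal subsequence converges on this subset, and hence on all of $C_b$ by (3).

Inequality (2) and the bound on $T_t0$ pass to the limit. So does the semigroup law, because
$$
|T^n_tT^n_s\varphi-T^n_tT_s\varphi|\le S_t|T^n_s\varphi-T_s\varphi|\to0. \qquad ∎
$$

Theorem 4 says that such a limit is still governed by a differential operator. The next theorem shows that the same operator governs all local problems.

**Theorem 10 (Compactness for fully nonlinear equations).** *Let $F_n\in\mathfrak D_G$ be regular, with $\sup_n\|F_n(\cdot,0)\|<\infty$. The constants $C_R$ may depend on $n$ arbitrarily. There are a subsequence and $\widetilde G\in\mathfrak D_G$ with the following properties.*

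*(i) $U^{F_n}$ converges to a dominated semigroup $T$ with generator $\widetilde G$.*

*(ii) Let $O$ be open and $f\in C(O)$. Suppose that viscosity solutions $v_n$ of $F_n(x,Jv_n)=f$ in $O$ converge locally uniformly to $v$ along a further subsequence. Then $v$ is twice differentiable a.e., and $\widetilde G(x,Jv(x))=f(x)$ at every point of twice differentiability.*

**Proof.** Part (i) follows from Proposition 9 and Theorem 4. We take the version of $\widetilde G$ given by (15).

By (DOM), the $v_n$ locally satisfy the inequalities of Lemma 2(a) with a common constant. So does their limit $v$, which is therefore twice differentiable a.e.

Let $x_0$ be such a point and $\varepsilon>0$. Choose $\varphi\in C_b^2$ that agrees near $x_0$ with the Taylor polynomial of $v$ plus $2\varepsilon|y-x_0|^2$. Put $c=f(x_0)-\varepsilon$. On a small closed ball $\overline B_r(x_0)$ we have
$$
\varphi\ge v+\varepsilon|y-x_0|^2,\qquad f\ge c .
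$$
Thus $v_n+ct$ is a subsolution of $\partial_tu=F_n(x,Ju)$ in this ball. Also $U^{F_n}_t\varphi\ge\varphi-Mt$, with $M>0$ independent of $n$.

Let $t_0=\varepsilon r^2/(M+|c|)$. On the parabolic boundary of $(0,t_0)\times B_r(x_0)$,
$$
v_n+ct-\sup_{B_r(x_0)}|v_n-v|\le U^{F_n}_t\varphi .
$$
By comparison this holds inside as well. In the limit, $T_t\varphi(x_0)\ge\varphi(x_0)+ct$ for $t<t_0$. By (16), $\widetilde G(x_0,J\varphi(x_0))\ge c$. Letting $\varepsilon\downarrow0$ gives $\widetilde G(x_0,Jv(x_0))\ge f(x_0)$. Touching $v$ from below gives the opposite inequality in the same way. ∎

Take $F_n=F$, $v_n=\varphi\in C_b^2$ and $f=F(\cdot,J\varphi)$. The theorem then shows that the generator of $U^F$ is $F$.

### 3.2 Existence and uniqueness for the martingale problem

**Theorem 11 (Existence).** *Every $\widetilde G\in\mathfrak D_G$ is the generator of a dominated semigroup. If $\widetilde G$ is normalized, then a dominated Markovian expectation solves its martingale problem.*

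**Proof.** Mollify $\widetilde G$ in $x$. The resulting operators $F_n\in\mathfrak D_G$ are regular, and $F_n(x,\cdot)\to\widetilde G(x,\cdot)$ for a.e. $x$. Along a subsequence, $U^{F_n}\to T$. If $\widetilde G$ is normalized, then so is $T$.

Fix $\varphi\in\mathcal Q$, and set $f=\widetilde G(\cdot,J\varphi)$ and $f_n=F_n(\cdot,J\varphi)$. For rational $c$,
$$
\big(\mathbf 1_{\{f_n\le c\}}-\mathbf 1_{\{f\le c\}}\big)^+\to0\quad\text{a.e.}
$$
Apply (8) to $U^{F_n}$, whose constants $M$ are bounded in $n$. Passing to the limit with (E3) gives
$$
\varphi(x)+ct-T_t\varphi(x)\le C\,\mathcal E^x\Big[\int_0^t\mathbf 1_{\{f\le c\}}(X_s)\,ds\Big].
$$
By (E4), $\underline L\varphi\ge c$ a.e. on $\{f>c\}$. In the same way, (9) gives $\overline L\varphi\le c$ a.e. on $\{f<c\}$. Hence $\underline L\varphi=\overline L\varphi=f$ a.e. Since this holds for all $\varphi\in\mathcal Q$, the generator of $T$ is $\widetilde G$. The last assertion follows from Theorem 4(iii). ∎

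For uniqueness we assume continuity in the form
$$
\lim_{y\to x}\ \sup_z\frac{|\widetilde G(y,z)-\widetilde G(x,z)|}{1+|z|}=0\quad\text{for every }x. \tag{17}
$$
Every continuous, positively homogeneous operator satisfies (17). For $|\theta|\le\lambda/4$, put
$$
\widetilde G_\theta(x,z)=\widetilde G(x,z)+\theta|z|,\qquad G'(z)=G(z)+\tfrac\lambda4|z|.
$$
Then $G'$ has the form required in Section 2.1, with $\lambda/2$ in place of $\lambda$, and $\widetilde G_\theta\in\mathfrak D_{G'}$.

**Theorem 12 (Uniqueness off a countable set).** *Let $\widetilde G\in\mathfrak D_G$ be normalized and satisfy (17). For all but countably many $\theta\in[-\lambda/4,\lambda/4]$, exactly one Markovian expectation dominated by the $G'$-expectation solves the martingale problem for $\widetilde G_\theta$.*

**Proof.** Existence is Theorem 11. Throughout this proof, $G'$ replaces $G$.

**Step 1. Solutions give viscosity solutions.** Let $T$ be the semigroup of a solution. By Theorem 4 its generator is $\widetilde G_\theta$.

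Take $\psi\in C_b^2$, any $x$, and $c<\widetilde G_\theta(x,J\psi(x))$. By continuity, $\{\overline L\psi\le c\}$ meets some neighbourhood of $x$ in a null set. So (8), (E2) and (E3) give $\underline L\psi(x)\ge c$. Using (9) as well, we find that the limit in Theorem 4(i) exists at every $x$ for such $\psi$, and equals $\widetilde G_\theta(x,J\psi(x))$.

Now let $u(t,x)=T_t\varphi(x)$ with $\varphi\in C_b$. Let $\psi$ be a bounded smooth function with bounded derivatives that lies above $u$ and touches it at $(t,x)$, with $t>0$. By monotonicity and (2),
$$
\psi(t,x)\le T_h[\psi(t-h,\cdot)](x)\le T_h[\psi(t,\cdot)](x)-h\,\partial_t\psi(t,x)+o(h).
$$
Thus $\partial_t\psi\le\widetilde G_\theta(x,J\psi)$ at that point. The supersolution inequality is symmetric, so $u$ is a viscosity solution of $\partial_tu=\widetilde G_\theta(x,Ju)$.

**Step 2. Different parameters are ordered.** Let $\theta<\theta'$ have midpoint $\bar\theta$, and let $0<\varepsilon\le(\theta'-\theta)/2$. By (17), there are points $x_i$ and a smooth locally finite partition of unity $(\chi_i)$ such that
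$$
F(x,z)=\sum_i\chi_i(x)\,\widetilde G_{\bar\theta}(x_i,z)
$$
satisfies $|F-\widetilde G_{\bar\theta}|\le\varepsilon(1+|z|)$. This $F$ is regular, and
$$
\widetilde G_\theta-\varepsilon\le F\le\widetilde G_{\theta'}+\varepsilon .
$$
Let $T$ and $T'$ be any solutions for $\theta$ and $\theta'$. By Step 1, $T_t\varphi-\varepsilon t$ is a subsolution for $F$, and $T'_t\varphi+\varepsilon t$ is a supersolution. Applying Lemma 8 and letting $\varepsilon\downarrow0$, we get $T_t\varphi\le T'_t\varphi$.

**Step 3. Counting.** Fix $(\varphi,t,x)$. Let $I_\theta$ be the interval spanned by the values $T_t\varphi(x)$ of all solutions for $\theta$. By Step 2 these intervals have disjoint interiors, so all but countably many are single points. By (3) and joint continuity, a dominated semigroup is determined by countably many triples $(\varphi,t,x)$. Take the union of the corresponding exceptional sets. ∎

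**Remark 3.** The counting in Step 3 is the familiar argument for generic non-fattening of level sets. The theorem does not decide whether a prescribed parameter, such as $\theta=0$, is exceptional.

## 4 Appendix

### 4.1 Proof of Lemma 1

For $P\in\mathcal P_x$, the Burkholder–Davis–Gundy inequality gives
$$
E^P|X_{s+h}-X_s|^k\le C(h^{k/2}+h^k),\qquad k=1,2,3. \tag{18}
$$
This proves (E2). Property (E1) is the dynamic programming principle [NN17, Theorem 2.1]. The continuity of $S_t\varphi$ follows from translation invariance and (E2).

Properties (E3) and (E4) come from Krylov's estimate [K80, Chapter 2], in the form
$$
E^P\int_0^t|f(X_s)|\,ds\le C(\sqrt t+t)\|f\|_{L^d}. \tag{19}
$$
We recall a proof by convexity, because it also covers jumps.

It suffices to treat continuous $f\ge0$ with compact support. Choose $R$ with $|B_R|=\int f^d$. The Brenier potential $\psi$ transporting $f^d\,dx$ to Lebesgue measure on $B_R$ can be taken convex and $R$-Lipschitz on $\mathbb R^d$. It satisfies $\det D^2\psi=f^d$ a.e. on $\{f>0\}$ [M97]. By the arithmetic–geometric mean inequality, $\Delta\psi\ge d\cdot f$ as measures.

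Itô's formula for the mollifications $\psi_\varepsilon$ now gives
$$
R\,E^P|X_t-x|\ \ge\ E^P\psi_\varepsilon(X_t)-\psi_\varepsilon(x)\ \ge\ \frac{\lambda d}2\,E^P\int_0^tf_\varepsilon(X_s)\,ds-CRt .
$$
Letting $\varepsilon\downarrow0$ proves (19), since $R$ is a constant multiple of $\|f\|_{L^d}$.

For (E3), apply (19) to $f_n\mathbf 1_{B_\rho}$, and use (E2) outside a large ball $B_\rho$. For (E4), split the integrand at the ball $B=B_{\rho\sqrt h}(x)$. For $h\le1$, estimates (18) and (19) give
$$
\frac1h\,\mathcal E^x\Big[\int_0^h|f(X_s)-f(x)|\,ds\Big]
\le C\rho\Big(\frac1{|B|}\int_B|f-f(x)|^d\Big)^{1/d}+\frac{C\sup|f|}{\rho^2}.
$$
At a Lebesgue point of $f$, let $h\downarrow0$ and then $\rho\to\infty$.

For the Lévy processes of Remark 2, (18) still holds with $k=1,2$. The compensated jumps add a nonnegative term to Itô's formula, since $\psi_\varepsilon$ is convex. So (E1)–(E4) hold there too.

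The bound in (E5) follows from Itô's formula. For the limit, let $q$ be the Taylor polynomial of $\varphi$ at $x$. For each $\varepsilon>0$,
$$
|\varphi-q|(y)\le\varepsilon|y-x|^2+C_\varepsilon|y-x|^3\quad\text{for all }y .
$$
By (18), replacing $\varphi$ by $q$ therefore costs $o(h)$. Uniformly in $P$,
$$
E^P[q(X_h)-q(x)]=E^P\int_0^h(b_s,a_s)\cdot J\varphi(x)\,ds+O(h^{3/2}).
$$
The supremum of the main term is $hG(J\varphi(x))$, and it is attained by constant coefficients. ∎

### 4.2 Proof of Lemma 8

Following [IL90], we check the structure condition (3.14) of [CIL92]. Suppose
$$
-3\alpha\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}A&0\\0&-B\end{pmatrix}\le3\alpha\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
$$
Then $A\le B\le3\alpha I$. Put $\tau=\operatorname{tr}[B-A]$. Testing the right inequality on $(e,(1+s)e)$, with $|e|=1$, gives
$$
-2s\langle Be,e\rangle\le\tau+6\alpha s^2\quad\text{for all }s\in\mathbb R .
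$$
Hence $|B|\le C\sqrt{\alpha\tau}$. For $x,y\in B_R$ and $p=\alpha(x-y)$, condition (DOM) and regularity give
$$
\begin{aligned}
F(x,p,A)-F(y,p,B)&\le-\tfrac\lambda2\tau+C|x-y|\big(1+|p|+\sqrt{\alpha\tau}\big)\\
&\le C'\big(|x-y|+\alpha|x-y|^2\big).
\end{aligned}
$$
So comparison holds on bounded cylinders [CIL92, Section 8]. By (DOM), a subsolution remains one after subtracting $\varepsilon(\sqrt{1+|x|^2}+Ct)$, for a suitable $C$. This reduces comparison in the whole space to the bounded case.

For $\varphi\in C_b^2$, Perron's method with the barriers $\varphi\pm Mt$ gives the solution $U^F_t\varphi$. Comparison gives $\|U_t^F0\|\le t\|F(\cdot,0)\|$.

For $\varphi,\psi\in C_b^2$, the function $w(t,\cdot)=S_t(\varphi-\psi)$ solves $\partial_tw=G(Jw)$. It is of class $C^{1,2}$ for $t>0$ by the Evans–Krylov theorem [K87]. By (DOM), $U_t^F\psi+w$ is a supersolution for $F$, so comparison gives (2).

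By (3) and the stability of viscosity solutions, $U^F$ extends to $C_b$ through bounded, locally uniform approximation. Uniqueness gives the semigroup law. ∎
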